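\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Optimal density for explicit quadratic forms]{Optimal density for the values of explicit indefinite quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 3$ we give explicit indefinite quadratic forms whose values at integer points of height at most $N$ come within $N^{-(n-2)+\eps}$ of almost every real number, for all large $N$. The exponent is best possible. The simplest example is $x^2+y^2-\sqrt2 z^2$. More generally, we show that the exponent of $x^2+y^2-\alpha z^2$ is exactly $\min(1,2/(\mu-1))$, where $\mu$ is the irrationality exponent of $\alpha>0$. The proofs combine Diophantine approximation, exponential sums and, in three variables, effective equidistribution of unipotent orbits.
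\end{abstract}

\maketitle

\section{Introduction}

An indefinite quadratic form that is not too close to rational forms is expected to spread its values at integer points about as densely as their number allows. This paper confirms the expectation, at almost every point of the real line, for a family of explicit forms in each dimension.

Let $Q$ be a non-degenerate indefinite real quadratic form in $n\ge3$ variables, not proportional to a rational form. By Margulis's proof of the Oppenheim conjecture \cite{Ma}, the quantity
\[
\Delta_Q(\xi,N)=\min\{|Q(v)-\xi| : v\in\Z^n,\ |v|\le N\}
\]
tends to zero for every target $\xi\in\R$. We measure the rate by the exponent
\[
\kappa(Q,\xi)=\liminf_{N\to\infty}\frac{-\log\Delta_Q(\xi,N)}{\log N}.
\]
There are about $N^n$ values in an interval of length about $N^2$, so the natural prediction is $\kappa(Q,\xi)=n-2$.

For a fixed target and \emph{almost every form}, this rate is attained \cite{GK,GGN,AM,KY}. Bourgain \cite{Bo} obtained it at $\xi=0$ for almost all members of one-parameter families of diagonal ternary forms, assuming the Lindel\"of hypothesis. (A proof of the Riemann hypothesis has recently been announced \cite{Al}; we make no use of it.) None of these results identifies a form to which it applies.

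Much less is known for an \emph{individual} form. In three variables, Lindenstrauss and Margulis \cite{LM} proved a logarithmic rate under a Diophantine condition, and Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY} proved a polynomial rate with a small unspecified exponent. For $n\ge5$, polynomial rates are given in \cite{BGHM}. At the single target $0$, the form $x^2-y^2+\sqrt2(z^2-w^2)$ takes non-zero values of size $N^{-2+\eps}$ by \cite[Theorem 1.1]{BBRR}. There are also mean square results, such as the exceptional set estimates of \cite{PW} and the pair correlation theorem for ternary forms of \cite{KMW}. These average over targets of size up to $N^2$, and so say nothing about a fixed bounded interval.

As far as we know, no explicit form has been shown to have exponent $n-2$ at almost every target. We give such forms for all $n\geq3$.

\subsection{Forms with the predicted exponent}
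Throughout the paper $n=m+2\geq3$ and
\begin{equation}\label{form}
Q(x,y,z)=F(x,y)+R(z),\qquad R(z)=\alpha_1z_1^2+\dots+\alpha_mz_m^2 .
\end{equation}
Here $F$ is a non-degenerate binary quadratic form with rational coefficients, the $\alpha_j$ are non-zero real numbers, and $Q$ is indefinite. \emph{If $n=4$ we also assume that $F$ is isotropic over $\Q$.}

\begin{theorem}\label{thm:main}
Suppose that $1,\alpha_1,\dots,\alpha_m$ are algebraic and linearly independent over $\Q$. Then for Lebesgue almost all $\xi\in\R$,
\[
\Delta_Q(\xi,N)=N^{-(n-2)+o(1)}\qquad\text{as } N\to\infty .
\]
\end{theorem}

The theorem applies to $x^2+y^2-\sqrt2z^2$. It also applies to
\[
x^2-y^2\pm\sqrt2\,z_1^2\pm\sqrt3\,z_2^2\pm\dots\pm\sqrt{p_m}\,z_m^2,
\]
where $p_m$ is the $m$-th prime, and this gives an example of every indefinite signature.

\subsection{Deviations from the prediction}
Linear relations among the coefficients can lower the exponent, and we determine by how much. For $J\subseteq\{1,\dots,m\}$, let $r(J)$ be the dimension of the $\Q$-span of $\{\alpha_j:j\in J\}$ in $\R/\Q$, and put
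\begin{equation}\label{sdef}
s(\alpha)=\min_J\big(2r(J)+m-|J|\big).
\end{equation}

\begin{theorem}\label{thm:alg}
Suppose that $\alpha_1,\dots,\alpha_m$ are algebraic and not all rational. Then $\Delta_Q(\xi,N)=N^{-s(\alpha)+o(1)}$ for almost all $\xi$.
\end{theorem}

Theorem \ref{thm:main} is the case in which $r(J)=|J|$ for all $J$.

In three variables we can treat every irrational coefficient. Recall that the irrationality exponent $\mu\in[2,\infty]$ of $\alpha$ is the supremum of those $\lambda$ for which $|\alpha-a/q|<q^{-\lambda}$ has infinitely many rational solutions.

\begin{theorem}\label{thm:ternary}
Let $Q=F(x,y)+\alpha z^2$, where $\alpha$ is irrational with irrationality exponent $\mu$. Then for almost all $\xi$,
\[
\kappa(Q,\xi)=\min\Big(1,\frac2{\mu-1}\Big).
\]
In particular, the predicted exponent holds almost everywhere if and only if $\mu\le3$.
\end{theorem}

Our arguments do not determine the exponent at a prescribed target. They also leave open the case of general algebraic forms, and that of \eqref{form} with $n=4$ and $F$ anisotropic.

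\subsection{Outline of the proofs}
The set of values of $Q$ is closed under multiplication by squares. We look for approximations $\xi\approx d^2Q(v)$, where $d$ is of size $D=N^\eta$ with $\eta$ small, and $Q(v)$ is of size $D^{-2}$. This restriction costs only $O(\eta)$ in the exponent, and it makes the relevant Dirichlet polynomial factor. The sum over $d$ has a small pointwise power saving. For the sum over $v$ it is then enough to have a mean square bound that is sharp up to $N^\eps$. This treatment of a short and a long factor is the technique of \cite[Section 8]{BBRR}; see also \cite{MR}.

Two facts about the values of size $D^{-2}$ are needed: they must not cluster, and there must be enough of them. The first is a statement about $R(z)$ modulo one. We deduce it from the divisor bound and a Diophantine condition, after a second averaging over dilations, this time of the frequencies. For the second we use \cite{LMWY} when $n=3$, and Fourier analysis when $n\ge4$.

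We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. Estimates containing $\eps$ hold for every $\eps>0$, whose value may change from line to line. Implied constants may depend on $Q$, $\eps$ and the other fixed parameters. After multiplying $Q$ by a positive integer, we assume that $F$ has integer coefficients.

\section{Lower bounds for $\Delta_Q(\xi,N)$}

\begin{proposition}\label{prop:lower}
The following hold for almost all $\xi$.

\textup{(i)} For any real $\alpha_1,\dots,\alpha_m$, we have $\Delta_Q(\xi,N)\gg_\xi N^{-s(\alpha)-\eps}$.

\textup{(ii)} In the setting of Theorem \ref{thm:ternary}, we have $\kappa(Q,\xi)\le 2/(\mu-1)$.
\end{proposition}

\begin{proof}
(i) The subgroup of $\R/\Z$ generated by the $\alpha_j$ with $j\in J$ is the product of $\Z^{r(J)}$ and a finite group. Hence $R(z)$ takes $O(N^{2r(J)+m-|J|})$ values modulo one for $|z|\le N$. Since $F$ is integer valued, $Q$ takes $O(N^{s(\alpha)})$ values in a given bounded interval. The targets within $N^{-s(\alpha)-\eps}$ of these values have measure $O(N^{-\eps})$. Now apply the Borel--Cantelli lemma along $N=2^j$, and use that $\Delta_Q(\xi,N)$ is monotone in $N$.

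(ii) Fix $0<\eps<\lambda<\mu-1$. Take a lacunary sequence of integers $q$ with $\|q\alpha\|\le q^{-\lambda}$, and put $N=q^{(\lambda-\eps)/2}$. Every value of $Q$ at height at most $N$ lies within $q^{-1-\eps}$ of $q^{-1}\Z$. So the targets in a bounded interval with $\Delta_Q(\xi,N)\le q^{-1-\eps}$ have measure $O(q^{-\eps})$. By Borel--Cantelli, $\kappa(Q,\xi)\le 2(1+\eps)/(\lambda-\eps)$ almost everywhere. Let $\eps\to0$ and $\lambda\to\mu-1$.
\end{proof}

\section{The plan for the upper bounds}

We now state the four steps of the argument and deduce the theorems from them.

\begin{definition}
A number $s>0$ is \emph{admissible} if, for all $N\ge1$ and $\delta\ge N^{-s}$,
\begin{equation}\label{adm}
\#\Big\{u,v\in\Z^m\cap[-N,N]^m:\ \Big\|\sum_j\alpha_ju_jv_j\Big\|\le\delta\Big\}\ll N^{2m+\eps}\delta .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:adm}
In the setting of Theorem \ref{thm:alg}, the number $s(\alpha)$ is admissible. In the setting of Theorem \ref{thm:ternary}, every positive $s<\min(1,2/(\mu-1))$ is admissible.
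\end{proposition}

For a small fixed $\eta>0$ and large $N$, we always write
\[
D=N^\eta,\qquad Y=D^{-2}.
\]

\begin{proposition}\label{prop:pairs}
Let $s$ be admissible, let $0<\eta\le s/(2s+8)$, and put $H=\lfloor N^sD^{-2-s}\rfloor$. The number of pairs $z,z'\in\Z^m\cap[-N,N]^m$ with
\[
\|R(z)\|\le 2Y,\qquad \|R(z)-R(z')\|\le\frac1{4H}
\]
is $O(N^{2m+\eps}Y/H)$.
\end{proposition}

\begin{proposition}\label{prop:small}
Suppose that $\alpha_1$ is irrational with finite irrationality exponent. Fix $\gamma>0$ and a sign $\pm$. If $\eta$ is small enough in terms of $Q$ and $\gamma$, then there are $\gg N^{m-\eps}Y$ points $z\in\Z^m\cap[-N,N]^m$ for which
\[
\pm Q(x,y,z)\in[Y,2Y]
\]
has an integer solution with $x,y\ll N^{1+\gamma}$.
\end{proposition}

\begin{lemma}\label{lem:dil}
For each $B\ge1$ there is $c>0$ with the following property. Let $C\geq 1$, $D\geq2$ and $2\le T\le D^B$. Suppose that $a_1,\dots,a_W\in[D^{-2},2D^{-2}]$ satisfy
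\begin{equation}\label{flat}
\#\{(i,j):|\log(a_i/a_j)|\le 1/T\}\le \Lambda W^2/T .
\end{equation}
Then for all $\xi\in[1/C,C]$ outside a set of measure $O_{B,C}(\Lambda D^{-c}+T^{-1})$, there are an index $i$ and an integer $1\le d\le4CD$ with $|\log(d^2a_i/\xi)|\le1/T$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:alg} and \ref{thm:ternary}]
The case $\mu=\infty$ of Theorem \ref{thm:ternary} follows from Proposition \ref{prop:lower}(ii), since $\kappa(Q,\xi)\geq0$ trivially. In all other cases we may reorder the variables so that $\alpha_1$ is irrational with finite irrationality exponent. By Propositions \ref{prop:lower} and \ref{prop:adm}, it suffices to show that $\kappa(Q,\xi)\ge s$ almost everywhere whenever $s$ is admissible.

Fix $\gamma>0$, a sign, and then a sufficiently small $\eta$. For each point $z$ given by Proposition \ref{prop:small}, choose one value $a(z)=\pm Q(x,y,z)\in[Y,2Y]$. This gives $W\gg N^{m-\eps}Y$ numbers, with $a(z)\equiv\pm R(z)\pmod 1$. Put
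\[
T=8HY\asymp N^{s-(4+s)\eta}.
\]
If $|\log(a(z)/a(z'))|\le1/T$, then $|a(z)-a(z')|\le 2Y/T=1/(4H)$. By Proposition \ref{prop:pairs}, the number of such pairs is $O(N^{2m+\eps}Y^2/T)$. Thus \eqref{flat} holds with $\Lambda\ll N^\eps$.

We apply Lemma \ref{lem:dil} with $B=s/\eta$. The constant $c$ does not depend on $\eps$, so the exceptional set has measure $O(N^{-\rho})$ for some $\rho>0$. Since $d^2a(z)=\pm Q(dx,dy,dz)$, every other $\xi\in[1/C,C]$ satisfies
\[
\Delta_Q(\pm\xi,C'N^{1+\gamma+\eta})\ll N^{-s+(4+s)\eta},
\]
where $C'$ is independent of $N$. Borel--Cantelli along $N=2^j$ and monotonicity now give
\[
\kappa(Q,\pm\xi)\ge\frac{s-(4+s)\eta}{1+\gamma+\eta}
\]
for almost all $\xi\in[1/C,C]$. Let $C\to\infty$, then $\eta\to0$, and then $\gamma\to0$, each through a sequence.
\end{proof}

\section{Dilation by squares: Proof of Lemma \ref{lem:dil}}

We may assume that $D$ is large in terms of $B$ and $C$. Work on the logarithmic scale, and put
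\[
\sigma=\frac1W\sum_i\delta_{\log(D^2a_i)},\qquad
\nu=\frac1D\sum_{D/(4C)<d\le4CD}\delta_{2\log(d/D)},\qquad
k=T\mathbf 1_{[0,1/T]},
\]
where $\delta_t$ is the unit mass at $t$. Expanding the square and using \eqref{flat}, we find that $\|k*\sigma\|_2^2\le\Lambda$.

Let $\nu_0$ be the image of Lebesgue measure on $[1/(4C),4C]$ under $u\mapsto2\log u$. Its density is at least $1/(8C)$ on $[-2\log 4C,2\log4C]$. Since $k*\sigma$ is a probability density supported in $[0,2]$, we have
\[
k*\sigma*\nu_0(\log\xi)\ge\frac1{8C}\qquad\text{for }\xi\in[1/C,C].
\]
If the conclusion of the lemma fails for $\xi$, then $k*\sigma*\nu(\log\xi)=0$. So it is enough to prove
\begin{equation}\label{L2}
\|k*\sigma*(\nu-\nu_0)\|_2^2\ll\Lambda D^{-c}+T^{-1}.
\end{equation}

The Fourier transform of $\nu-\nu_0$ is
\[
E(t)=\frac1D\sum_{D/(4C)<d\le4CD}\Big(\frac dD\Big)^{-2it}-\int_{1/(4C)}^{4C}u^{-2it}\,du .
\]
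For $|t|\le D^{1/2}$, comparing the sum with the integral gives $E(t)\ll(1+|t|)/D\ll D^{-1/2}$.

For $D^{1/2}<|t|\le T^3$, the integral is $O(D^{-1/2})$. Van der Corput's derivative tests \cite[Theorems 5.9 and 5.13]{Ti} give $c=c(B)\in(0,1/2)$ such that
\[
\sum_{M<d\le M'}d^{-2it}\ll M^{1-c}\qquad(M'\le2M,\ M^{1/3}\le|t|\le M^{4B}).
\]
Hence $E(t)\ll D^{-c}$ for all $|t|\le T^3$. By Plancherel's theorem, this range contributes $O(\Lambda D^{-2c})$ to \eqref{L2}.

For $|t|>T^3$ we use $\widehat k(t)\ll T/|t|$ and bound the other factors trivially. The contribution is $O(T^{-1})$. \qed

\section{Spacing modulo one: Proofs of Propositions \ref{prop:adm} and \ref{prop:pairs}}

\subsection{Admissible exponents}

\begin{lemma}\label{lem:lin}
Let $\beta$ be irrational with irrationality exponent $\mu<\infty$, and let $0<\tau<1/(\mu-1)$. For $L\ge1$ and $\delta\ge L^{-\tau}$, there are $O(L\delta)$ integers $|k|\le L$ with $\|k\beta\|\le\delta$.
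\end{lemma}

\begin{proof}
Let $q$ be the largest denominator of a convergent of $\beta$ with $q\le L$. The next denominator exceeds $L$ and is $O(q^{\mu-1+\eps})$, so $q\gg L^\tau$. Any $q$ consecutive integers contain $O(1+q\delta)=O(q\delta)$ solutions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
The equation $u_jv_j=k_j$ has $O(N^\eps)$ solutions in $[-N,N]^2$ if $k_j\ne0$, and $O(N)$ solutions if $k_j=0$. The second assertion therefore follows from Lemma \ref{lem:lin} with $L=N^2$ and $\tau=s/2$, because $N\le N^2\delta$.

For the first assertion we use Schmidt's theorem \cite{Sch}: if $1,\beta_1,\dots,\beta_r$ are real algebraic numbers, linearly independent over $\Q$, then $\|k\cdot\beta\|\gg|k|^{-r-\eps}$ for all non-zero $k\in\Z^r$.

Consider the solutions in \eqref{adm} with a given set $J=\{j:k_j\ne0\}$. Put $r=r(J)$, and choose $J_0\subseteq J$ of size $r$ such that the $\alpha_j$ with $j\in J_0$ are independent in $\R/\Q$. There are $O(N^{2|J|-2r})$ choices for the $k_j$ with $j\in J\setminus J_0$. The sums $\sum_{j\in J_0}\alpha_jk_j$ with $|k_j|\le N^2$ are spaced $\gg N^{-2r-\eps}$ apart modulo one. So there remain $O(1+\delta N^{2r+\eps})$ choices for the $k_j$ with $j\in J_0$. The contribution of $J$ is thus
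\[
\ll N^{m-|J|+\eps}N^{2|J|-2r}(1+\delta N^{2r})\le N^{2m+\eps}\big(N^{-s(\alpha)}+\delta\big). \qedhere
\]
\end{proof}

\subsection{A majorant for Weyl sums}
Put
\[
f(\theta)=\sum_{|z|\le N}e(\theta z^2),\qquad \fq_N(\theta)=\min_{q\ge1}\max\big(q,N^2\|q\theta\|\big).
\]
By Dirichlet's theorem, $\fq_N(\theta)\le N$. For coprime $a,q$ and $Z=q+N^2|q\theta-a|$, we have the classical estimate $f(\theta)\ll NZ^{-1/2}+Z^{1/2+\eps}$; see \cite[Theorems 4.1 and 4.2]{Va}. Applying it to the minimizing $q$ gives
\begin{equation}\label{weyl}
|f(\theta)|^2\ll N^{2+\eps}/\fq_N(\theta).
\end{equation}
The multiples $u=iq$ of this $q$ with $1\le i\le N/\fq_N(\theta)$ satisfy $u\le N$ and $\|u\theta\|\le1/N$. Therefore
\begin{equation}\label{count}
\frac1{\fq_N(\theta)}\le\frac2N\,\#\{1\le u\le N:\|u\theta\|\le1/N\}.
\end{equation}
Unlike $f$, the majorant behaves well under dilation. Directly from the definition,
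\begin{equation}\label{mono}
\fq_{N/D}(\ell\theta)\le\fq_N(\theta)\qquad\text{for all integers }1\le\ell\le D^2 .
\end{equation}

We also use the Fej\'er kernel $K_V(\theta)=\sum_{|h|<V}(1-|h|/V)e(h\theta)$, where $V$ is a positive integer. It satisfies $0\le K_V(\theta)\ll\min(V,V^{-1}\|\theta\|^{-2})$, and $K_V(\theta)\gg V$ for $\|\theta\|\le1/(2V)$.

\begin{lemma}\label{lem:mean}
If $s$ is admissible, then for $N\geq2$,
\[
\sum_{1\le h\le N^s}\ \prod_{j=1}^m\frac1{\fq_N(h\alpha_j)}\ll N^\eps .
\]
\end{lemma}

\begin{proof}
Let $V=\lfloor N/2\rfloor$ and $U=2\lfloor N^s\rfloor$. By \eqref{count}, we have $1/\fq_N(\theta)\ll N^{-2}\sum_{1\le u\le N}K_V(u\theta)$. The sum in question is therefore
\[
\ll N^{-2m}\sum_{|h|<U}\Big(1-\frac{|h|}U\Big)\prod_j\sum_{1\le u_j\le N}K_V(hu_j\alpha_j).
\]
Expand each $K_V$ and sum over $h$. As $K_U\geq0$, the result is at most
\[
N^{-2m}\sum_{u,v\in\Z^m\cap[-N,N]^m}K_U\Big(\sum_j\alpha_ju_jv_j\Big).
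\]
Applying \eqref{adm} with $\delta=2^i/U$ for $i\ge1$ bounds this by $O(N^\eps\sum_i2^{-i})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Note that $HD^2\le(N/D)^s$. We average \eqref{mono} over $\ell\le D^2$, and group the terms by $h'=\ell h$ using the divisor bound. Lemma \ref{lem:mean}, with $N/D$ in place of $N$, then gives
\[
\sum_{1\le h\le H}\prod_j\frac1{\fq_N(h\alpha_j)}
\ll\frac{N^\eps}{D^2}\sum_{1\le h'\le HD^2}\prod_j\frac1{\fq_{N/D}(h'\alpha_j)}\ll N^\eps Y .
\]
Let $g(\theta)=\sum_{z\in\Z^m\cap[-N,N]^m}K_H(\theta-R(z))$. Its mean $g_0$ is $O(N^m)$. By Parseval's identity and \eqref{weyl},
\[
\int_0^1|g(\theta)-g_0|^2\,d\theta\le2\sum_{1\le h\le H}\prod_j|f(h\alpha_j)|^2\ll N^{2m+\eps}Y .
\]
It follows that
\begin{equation}\label{local}
\int_{\|\theta\|\le3Y}g(\theta)^2\,d\theta\ll N^{2m+\eps}Y,
\end{equation}
the integral being taken in $\R/\Z$.

Now let $(z,z')$ be one of the pairs to be counted. Since $HY\ge1$, the arc $\|\theta-R(z)\|\le1/(4H)$ lies in the range of integration. On this arc, both $K_H(\theta-R(z))$ and $K_H(\theta-R(z'))$ are $\gg H$. Thus each pair contributes $\gg H$ to \eqref{local}, and the proposition follows.
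\end{proof}

\section{Small values of ternary forms}

It remains to prove Proposition \ref{prop:small}. From now on $\mu$ is the irrationality exponent of $\alpha_1$. Fix a non-zero smooth function $\phi_0:\R\to[0,1]$ supported in $[1,2]$, and put $\phi(t)=\phi_0(\pm t)$.

We will count triples $(x,y,z)$ and then pass to points $z$ as follows. Given $z$, the condition $\pm Q\in[Y,2Y]$ determines the integer $F(x,y)$. If this integer is non-zero, the standard bound for representations by a binary form leaves $O(N^\eps)$ possibilities for $x,y\ll N^2$.

In this section $m=1$. We follow the passage from equidistribution to lower bounds of Dani and Margulis \cite{DM}, which is also carried out quantitatively in \cite{LMWY}. We give the details because our interval shrinks with $N$.

Let $G=\mathrm{SL}_3(\R)$, $\Gamma=\mathrm{SL}_3(\Z)$, $Q_0(w)=w_2^2-2w_1w_3$ and $G_0=\mathrm{SO}(Q_0)^\circ$. The group $G_0$ contains
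\[
a_M=\begin{pmatrix}M&&\\&1&\\&&M^{-1}\end{pmatrix},\qquad
u_r=\begin{pmatrix}1&r&r^2/2\\&1&r\\&&1\end{pmatrix}.
\]
The following is a slightly weakened case of \cite[Theorem 1.1]{LMWY}.

\begin{theorem}[Lindenstrauss, Mohammadi, Wang and Yang]\label{thm:LMWY}
There are constants $A,c_0>0$ and a Sobolev norm $\mathcal S$ such that, for every $p_0\in G/\Gamma$, every $P$ large in terms of $p_0$, and every $M\ge P^A$, at least one of the following holds.

\textup{(i)} For all $\Psi\in C_c^\infty(G/\Gamma)$, with the invariant probability measure on $G/\Gamma$,
\[
\Big|\int_0^1\Psi(a_Mu_rp_0)\,dr-\int_{G/\Gamma}\Psi\Big|\le\mathcal S(\Psi)P^{-c_0}.
\]

\textup{(ii)} There is a point $p$ within distance $P^AM^{-1/A}$ of $p_0$ whose orbit $G_0p$ is periodic, of volume at most $P$.
\end{theorem}

We also need the comparison between the volume and the discriminant of a periodic orbit \cite[Section 17]{EMV}. It shows, after enlarging $A$, that if $g'$ lies in a fixed compact set and $G_0g'\Gamma$ is periodic of volume at most $P$, then $Q_0\circ g'$ is proportional to an integral form with coefficients $O(P^A)$.

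Write $Q=\lambda\,Q_0\circ g$ with $g\in G$ and $\lambda\ne0$. Take $p_0=g\Gamma$, let $M$ be a small constant multiple of $N$, and let $P=M^b$, where $b>0$ satisfies $A^2b(\mu+2)<1$.

Suppose that (ii) holds. Then $p=g'\Gamma$ with $g'=g+O(P^AM^{-1/A})$. Let $f_0$ be a non-zero coefficient of $F$. Comparing coefficients, we see that $\alpha_1/f_0$ lies within $O(P^AM^{-1/A})$ of a rational number with denominator $O(P^A)$. But this distance is $\gg P^{-A(\mu+1)}$, which is a contradiction for large $N$. So (i) holds.

To construct a test function, put
\[
\psi(w)=\phi_0(w_2)\,\phi_0(w_3)\,\phi\big(\lambda Q_0(w)/Y\big).
\]
The support of $\psi$ lies in a compact set $\mathcal C\subset\R^3\setminus\{0\}$ independent of $Y$. Moreover $\int\psi\asymp Y$, and the derivatives of $\psi$ of order $j$ are $O(Y^{-j})$. The map $h\mapsto he_1$ is a submersion of $G$ onto $\R^3\setminus\{0\}$. We can therefore fix a non-negative $\Phi\in C_c^\infty(G)$ such that the image of $\Phi(h)\,dh$ has density bounded below on $\mathcal C$. The function
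\[
\Psi(h\Gamma)=\sum_{h'\in h\Gamma}\Phi(h')\psi(h'e_1)
\]
then satisfies $0\le\Psi\ll1$, $\int\Psi\gg Y$ and $\mathcal S(\Psi)\ll Y^{-O(1)}$. If $\eta$ is small enough in terms of $b$, it follows from (i) that $\Psi(a_Mu_rg\Gamma)>0$ for a set of $r\in[0,1]$ of measure $\gg Y$.

For each such $r$ there is $v\in\Z^3$ with $\psi(a_Mu_rgv)>0$. This implies $|v|\ll M$ and $\pm Q(v)\in[Y,2Y]$. It also implies
\[
(gv)_3\in[M,2M],\qquad (gv)_2+r(gv)_3\in[1,2],
\]
so that a given $v$ serves a set of $r$ of measure at most $1/M$. Hence there are $\gg NY$ vectors $v=(x,y,z)$ with $|v|\le N$ and $\pm Q(v)\in[Y,2Y]$.

For these vectors $F(x,y)\ne0$, because $\pm\alpha_1z^2\notin[Y,2Y]$ when $Y$ is small. They therefore have $\gg N^{1-\eps}Y$ distinct coordinates $z$. This proves Proposition \ref{prop:small} for $m=1$. \qed

\section{Small values in four or more variables}

In this section $\widehat\phi(t)=\int\phi(u)e(-tu)\,du$. We are free to restrict $(x,y)$ to a fixed sublattice of finite index.

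\subsection{Isotropic $F$ and $m\ge2$}
On a suitable sublattice, $F=bxy$ for a non-zero integer $b$. Decreasing $\gamma$ only strengthens the proposition, so we assume $\gamma<1/\mu$. Let $\eta<\gamma/4$, $X=N^{1-\gamma}$ and $\beta_j=\alpha_j/b$. Consider
\[
\mathcal N=\sum_{z\in\Z^m\cap[-N,N]^m}\ \sum_{X<x\le2X}\ \sum_{y\in\Z}\phi\Big(\frac{bxy+R(z)}Y\Big).
\]
Every non-zero term has $y\ll N^{1+\gamma}$. Poisson summation in $y$ gives
\[
\mathcal N=\sum_{X<x\le2X}\frac Y{|b|x}\sum_{a\in\Z}\widehat\phi\Big(\frac{aY}{bx}\Big)\prod_{j=1}^mf\Big(\frac{\beta_ja}x\Big).
\]
The terms with $a=0$ contribute $\gg N^mY$. The terms with $|a|>L:=N^\eps X/Y$ are negligible. By the Cauchy--Schwarz inequality, the remaining terms contribute
\begin{equation}\label{err}
\ll\frac YXN^{m-2}(S_1S_2)^{1/2},\qquad S_j=\sum_{X<x\le2X}\ \sum_{1\le a\le L}\Big|f\Big(\frac{\beta_ja}x\Big)\Big|^2 .
\end{equation}

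By \eqref{weyl} and \eqref{count}, $S_j$ is $O(N^{1+\eps})$ times the number of triples $(x,a,u)$ with $1\le u\le N$ and $\|\beta_jau/x\|\le1/N$. For such a triple put $k=au$. Then $\beta_jk$ lies within $2N^{-\gamma}$ of a multiple of $x$. For large $N$, this multiple is non-zero and is determined by $k$. By the divisor bound, each $k$ comes from $O(N^\eps)$ triples, so
\[
S_j\ll N^{1+\eps}\,\#\{1\le k\le LN:\|\beta_jk\|\le2N^{-\gamma}\}.
\]
Lemma \ref{lem:lin} gives $S_1\ll LN^{2-\gamma+\eps}$, and trivially $S_2\ll LN^{2+\eps}$. Hence the error in \eqref{err} is $O(N^{m-\gamma/2+\eps})=o(N^mY)$, and $\mathcal N\gg N^mY$.

There are $O(N^{m-1})$ points $z$ with $|R(z)|\le1$, so the terms with $y=0$ contribute only $O(N^{m-\gamma})$ to $\mathcal N$. Among the other terms, each $z$ occurs $O(N^\eps)$ times. This proves Proposition \ref{prop:small} in this case.

\subsection{Anisotropic $F$ and $m\ge3$}
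Here the method of Davenport and Heilbronn \cite{DH} suffices. On a suitable sublattice, $Q=\sum_{i\le n}\lambda_iv_i^2$, where $n\ge5$, the coefficient $\lambda_1$ is a non-zero integer, and $\lambda_3=\alpha_1$. Let $\tau=1/(3\mu)$ and $\eta<\tau/6$. By Fourier inversion,
\[
\mathcal N:=\sum_{v\in\Z^n\cap[-N,N]^n}\phi\Big(\frac{Q(v)}Y\Big)=Y\int_\R\widehat\phi(Yt)\prod_{i=1}^nf(\lambda_it)\,dt .
\]
The range $|t|>N^{3\eta}$ is negligible, since $\widehat\phi$ decays rapidly.

For $|t|\le N^{-3/2}$, we have $f(\lambda_it)=\int_{-N}^Ne(\lambda_itu^2)\,du+O(1)$ by \cite[Lemma 4.2]{Va}. For every $t$, this integral is $O(\min(N,|t|^{-1/2}))$. We substitute the approximation and extend the range of $t$ to $\R$. The contribution of $|t|\le N^{-3/2}$ is then
\[
\int_{[-N,N]^n}\phi\Big(\frac{Q(u)}Y\Big)du+O\big(YN^{n-3}+YN^{3(n-2)/4}\big).
\]
This is $\gg YN^{n-2}$, because $Q$ is indefinite.

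Now let $N^{-3/2}<|t|\le N^{3\eta}$. We claim that $\fq_N(\lambda_1t)$ or $\fq_N(\lambda_3t)$ exceeds $N^\tau$. If not, then for $i=1,3$ there are integers $a_i$ and $1\le q_i\le N^\tau$ with $|q_i\lambda_it-a_i|\le N^{\tau-2}$. Here $a_1\ne0$, since $|t|>N^{-3/2}$. Eliminating $t$ gives
\[
\Big|q_3a_1\frac{\lambda_3}{\lambda_1}-q_1a_3\Big|\ll N^{2\tau-2},\qquad0<|q_3a_1|\ll N^{3\tau}.
\]
The left side of the first inequality is $\gg|q_3a_1|^{-\mu}\gg N^{-1}$. This is a contradiction for large $N$, and the claim follows.

By \eqref{weyl}, one of $f(\lambda_1t)$ and $f(\lambda_3t)$ is therefore $O(N^{1-\tau/2+\eps})$. We estimate four of the other factors by H\"older's inequality and the bound $\int_0^1|f|^4\ll N^{2+\eps}$, and the rest trivially. So this range of $t$ contributes
\[
\ll YN^{n-2-\tau/2+3\eta+\eps}=o(YN^{n-2}).
\]
We conclude that $\mathcal N\gg N^mY$. As $F$ is anisotropic, each $z$ occurs $O(N^\eps)$ times. This completes the proof of Proposition \ref{prop:small}, and with it the proofs of the theorems. \qed

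\end{document}
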